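\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Qlb}{\overline{\mathbb Q}_\ell}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\cS}{\mathcal S}
\numberwithin{equation}{section}

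\begin{document}
\title[Local quadratic twists]{Local quadratic twists of geometrically simple abelian varieties: all cyclotomic fields, and reductions versus completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosi, Coppola and Fit\'e proved that, for $p\equiv 13\pmod{24}$, a geometrically simple abelian variety over $\Q$ with complex multiplication by $\Q(\zeta_{3p})$ has a twist which is quadratic over almost every completion, but not over $\Q$. We compute the group of all such twists when $\Q(\zeta_{3p})$ is replaced by any abelian number field. For $\Q(\zeta_n)$, this group is nontrivial exactly when $n$ lies outside an explicit set of density zero; for $n=3p$ the condition is $p\equiv 1\pmod{12}$. We also settle their question of whether being quadratic twists modulo almost every prime implies being so over almost every completion. For geometrically simple abelian varieties over number fields, this fails exactly in dimensions $8,12,16,\dots$. It fails over $\Q$ in arbitrarily large dimension.
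\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Quadratic twists and their local variants}
Throughout, $K$ is a number field, $\Gamma_K$ is its absolute Galois group, and $K_v$ is its completion at a place $v$. Abelian varieties are taken up to isogeny, and $\End^0(A):=\End(A_{\overline K})\otimes\Q$ always denotes the \emph{geometric} endomorphism algebra. The twists of $A/K$ are classified by $H^1(\Gamma_K,\End^0(A)^\times)$. The twist $A_c$ attached to a cocycle $c$ is \emph{quadratic} if the class of $c$ comes from $H^1(\Gamma_K,\{\pm1\})$.

There are three local versions of this notion, each implying the next. Two abelian varieties over $K$ are:
\begin{itemize}
\item \emph{everywhere locally quadratic twists}, if they become quadratic twists over $K_v$ for every place $v$;
\item \emph{strongly locally quadratic twists}, if this happens for all $v$ in a set of density one;
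\item \emph{locally quadratic twists}, if their reductions at $v$ are quadratic twists for all $v$ in a set of density one.
\end{itemize}

Fit\'e \cite{Fit24} proved that locally quadratic twists of dimension at most $3$ are quadratic twists, and found a counterexample in dimension $4$ which is not geometrically simple. The first geometrically simple counterexamples are due to Ambrosi, Coppola and Fit\'e.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{ACF25}}]\label{thm:ACF}
Let $A/\Q$ be geometrically simple, with potential complex multiplication by $\Q(\zeta_{3p})$ for a prime $p\equiv13\pmod{24}$. Then some strongly locally quadratic twist of $A$ is not quadratic.
\end{theorem}

They also showed that no such twist exists if $p\equiv 2\pmod 3$ or $p\equiv3\pmod4$. Since then, Mauri \cite{Mau26} has combined their method with a fourfold with complex multiplication by $\Q(\zeta_{16})$ to get a geometrically simple counterexample of dimension $4$. Coppola, La Porta and Longo \cite{CLL26} have proved a finiteness theorem for the obstruction attached to everywhere local twists of any order, together with positive results for twists of odd order.

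This paper has two aims. The first is to extend Theorem \ref{thm:ACF} to all abelian fields, with an exact count of the twists. The second is to decide whether locally quadratic twists are strongly locally quadratic, a question left open in \cite[\S1.4]{ACF25}.

\subsection{Abelian and cyclotomic fields}
If $\End^0(A)$ is a field, the strongly locally quadratic twists of $A$ form a subgroup of $H^1(\Gamma_K,\End^0(A)^\times)$. We write $\cS(A)$ for its quotient by the subgroup of quadratic twists.

Let $E\subseteq\overline\Q$ be a finite abelian extension of $\Q$. We say that $A/\Q$ is \emph{of type $E$} if there is a $\Gamma_\Q$-equivariant isomorphism of rings $\End^0(A)\simeq E$. This covers all geometrically simple $A/\Q$ with potential complex multiplication by $E$ (Lemma \ref{lem:type}), as well as varieties of larger dimension.

\begin{theorem}\label{thm:abelian}
Let $A/\Q$ be of type $E$. Put $G=\Gal(E/\Q)$, and let $G_p\subseteq G$ be the decomposition group at $p$. Then $\cS(A)$ is isomorphic to the group of alternating bilinear forms $G\times G\to\F_2$ whose restrictions to $G[2]$, and to $G_p$ for every odd prime $p$, are zero.

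Every strongly locally quadratic twist of $A$ is quadratic over $\mathbb R$ and over $\Q_p$ for all odd $p$. It is quadratic over $\Q_2$ if and only if its form restricts to zero on $G_2$.
\end{theorem}

For cyclotomic fields the answer is a closed formula. Let $n\geq3$ with $n\not\equiv2\pmod4$. Let $\Sigma$ be the set of odd prime factors of $n$, together with $2$ if $8\mid n$. Call $p\in\Sigma$ \emph{special} if $p\equiv1\pmod4$, or if $p=2$ and $16\mid n$. Make $\Sigma$ into a graph by joining $p<q$ whenever at least one of them is special and $\left(\frac pq\right)=-1$. Let $\kappa$ be the number of connected components of this graph, $b$ the number of special primes, and $r$ the $2$-rank of $(\Z/n\Z)^\times$.

\begin{theorem}\label{thm:cyclotomic}
Let $A/\Q$ be of type $\Q(\zeta_n)$. Then
\[
\dim_{\F_2}\cS(A)=\binom r2-\binom{r-b}2-|\Sigma|+\kappa .
\]
This number is zero exactly in the following cases:
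\begin{enumerate}[(a)]
\item there is no special prime;
\item $n$ is odd, it has exactly one prime factor $p\equiv1\pmod4$, and all its other prime factors are quadratic nonresidues modulo $p$;
\item $n$ has exactly two prime factors $p\equiv q\equiv1\pmod4$, and $\left(\frac pq\right)=-1$.
\end{enumerate}
The everywhere locally quadratic twists form a subspace of $\cS(A)$. Its codimension is the number of true statements among the following two: $16\mid n$; $4p\mid n$ for some prime $p\equiv5\pmod8$.
\end{theorem}

The integers in (a)--(c) have at most two prime factors congruent to $1$ modulo $4$, so they have density zero. For odd $n$, geometrically simple varieties over $\Q$ with potential complex multiplication by $\Q(\zeta_n)$ are provided by \cite[Theorem 3.0.1]{GGL24}. For $n=20$, where their existence was left open in \cite{ACF25}, see Example \ref{ex:20}. In the family of Theorem \ref{thm:ACF}, we obtain the exact range of $p$ for all three local notions.

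\begin{corollary}\label{cor:3p}
Let $A/\Q$ be geometrically simple, with potential complex multiplication by $\Q(\zeta_{3p})$ for a prime $p>3$. Then $A$ has a locally quadratic twist which is not quadratic if and only if $p\equiv1\pmod{12}$. In that case the twist is unique up to quadratic twists, and it is everywhere locally quadratic.
\end{corollary}

\subsection{Reductions versus completions}
In general, a locally quadratic twist need not be strongly locally quadratic. For geometrically simple varieties, we determine the dimensions in which the two notions differ.

\begin{theorem}\label{thm:dimensions}
For an integer $g\geq1$, the following are equivalent:
\begin{enumerate}
\item over some number field, there are geometrically simple abelian varieties of dimension $g$ which are locally quadratic twists but not strongly locally quadratic twists;
\item $g$ is divisible by $4$ and $g\geq8$.
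\end{enumerate}
\end{theorem}

There are explicit examples over $\Q$. By the \emph{primitive part} of the Jacobian of a curve $y^n=f(x)$ we mean the largest abelian subvariety on which the automorphism $y\mapsto\zeta_ny$ satisfies the $n$-th cyclotomic polynomial.

\begin{theorem}\label{thm:overQ}
Let $q\geq7$ be a prime with $q\equiv3\pmod4$. For $w\in\Q^\times$, let $A$ and $B$ be the primitive parts of the Jacobians of
\[
y^{4q}=x^2(x-1)(x+qw^2)^{2q+1}\quad\text{and}\quad y^{4q}=q^q\,x^2(x-1)(x+qw^2)^{2q+1}.
\]
For all $w$ outside a thin set, $A$ and $B$ are geometrically simple of dimension $2(q-1)$ and are locally quadratic twists. However, they are not quadratic twists over $\Q_p$ for any prime $p\equiv1\pmod4$ with $\left(\frac pq\right)=-1$.
\end{theorem}

The variety $A$ is of type $\Q(\zeta_{4q})$, so $\cS(A)=0$ by Theorem \ref{thm:cyclotomic}(a). It therefore violates the local-global principle for reductions while satisfying the one for completions.

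\subsection{Final remark}
The passage from twists to the cohomology of a finite group is taken from \cite[\S2]{ACF25}. We extend it to locally quadratic twists in Proposition \ref{prop:criterion}, arguing on components of the $\ell$-adic monodromy group in the manner of \cite{Raj98,Fit24}. The alternating forms in Theorem \ref{thm:abelian} are modelled on the classical description of the obstruction to the Hasse norm principle for abelian fields; see \cite{Raz77}.

Two things remain undecided here. We do not determine all the dimensions in Theorem \ref{thm:dimensions} that occur over $\Q$. Also, our criterion for locally quadratic twists involves the Weil polynomials of $A$, and we reduce it to a condition on $n$ alone only in the situation of Proposition \ref{prop:twoprimes}.

\section{Cohomological characterisation of locally quadratic twists}
This section expresses each of the three local conditions in terms of a single class in the cohomology of a finite group.

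\subsection{Statements}\label{sec:statements}
Let $A/K$ be such that $E=\End^0(A)$ is a field. Let $G=\Gal(L/K)\subseteq\Aut(E)$ be the quotient of $\Gamma_K$ that acts faithfully on $E$, and let $G_v\subseteq G$ be a decomposition group at $v$.

Call a twist $A_c$ \emph{$L$-quadratic} if $c(\Gamma_L)\subseteq\{\pm1\}$. In this case $c$ induces a class in $H^1(G,E^\times/\{\pm1\})$, and we write $x(c)\in H^2(G,\{\pm1\})$ for its coboundary. By Hilbert's Theorem 90, the coboundary map identifies $H^1(G,E^\times/\{\pm1\})$ with the kernel of $H^2(G,\{\pm1\})\to H^2(G,E^\times)$, and the same holds for subgroups of $G$. Moreover, twists modulo quadratic twists form the kernel of $H^1(\Gamma_K,E^\times/\{\pm1\})\to H^2(\Gamma_K,\{\pm1\})$. So, as in \cite[\S2]{ACF25}, inflation and restriction show that $c\mapsto x(c)$ is an isomorphism
\begin{equation}\label{eq:X}
\frac{\{L\text{-quadratic twists}\}}{\{\text{quadratic twists}\}}\simeq
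\ker\Bigl(H^2(G,\{\pm1\})\to H^2(G,E^\times)\times H^2(\Gamma_K,\{\pm1\})\Bigr).
\end{equation}

\begin{definition}
An element $\sigma\in G$ of order $2$ is \emph{invisible} if the Weil polynomial of $A$ at $v$ lies in $\Z[X^4]$ for all but finitely many $v$ whose Frobenius class contains $\sigma$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Every locally quadratic twist of $A$ is $L$-quadratic. An $L$-quadratic twist $A_c$, with class $x=x(c)$, is:
\begin{enumerate}
\item quadratic over $K_v$ if and only if $x$ is trivial on $G_v$;
\item strongly locally quadratic if and only if $x$ is trivial on $\langle\sigma\rangle$ for every $\sigma\in G$ of order $2$;
\item locally quadratic if and only if $x$ is trivial on $\langle\sigma\rangle$ for every $\sigma\in G$ of order $2$ which is not invisible.
\end{enumerate}
If $s\in\Gamma_K$ lifts an element $\sigma$ of order $2$, then $x$ is trivial on $\langle\sigma\rangle$ if and only if $c(s^2)=1$.
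\end{proposition}

\subsection{Preliminaries}\label{sec:prelim}
In this subsection $A/K$ is any geometrically simple abelian variety, $D=\End^0(A)$, and $E$ is the centre of $D$. Fix a prime $\ell$, and let $\rho$ be the representation of $\Gamma_K$ on $V=V_\ell(A)\otimes\Qlb$. Then $\rho(s)a\rho(s)^{-1}=s(a)$ for $a\in D$, and the representation attached to $A_c$ is $s\mapsto c(s)\rho(s)$. We have $V=\bigoplus_\tau V_\tau$, where $\tau$ runs over the embeddings $E\to\Qlb$, and the $V_\tau$ all have the same dimension. If $s$ acts on $E$ as $\sigma$, then $\rho(s)V_\tau=V_{\tau\sigma^{-1}}$.

Let $\bG$ be the identity component of the Zariski closure of $\rho(\Gamma_K)$. By \cite{Fal83}, it is reductive with commutant $D\otimes\Qlb$.

Write $f\sim f'$ if two linear maps have the same characteristic polynomial. Locally quadratic twists are indeed twists, by a theorem of Rajan; see \cite[\S2.2]{Fit24}. By Tate's isogeny theorem and Chebotarev's theorem, $A_c$ is a locally quadratic twist of $A$ if and only if
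\begin{equation}\label{eq:weak}
\text{for every $s\in\Gamma_K$ there is a sign $\epsilon$ with }c(s)\rho(s)\sim\epsilon\rho(s).
\end{equation}

\begin{lemma}\label{lem:coset}
Assume \eqref{eq:weak}. For every $s\in\Gamma_K$ there is a sign $\epsilon$ such that $c(s)y\rho(s)\sim\epsilon y\rho(s)$ for all $y\in\bG$.
\end{lemma}
\begin{proof}
Choose an open subgroup $\Gamma'\subseteq\Gamma_K$ which acts trivially on $D$, on which $c$ is trivial, and such that $\rho(\Gamma')$ is a dense subgroup of $\bG$. Then $c(ts)=c(s)$ for $t\in\Gamma'$. Each sign defines a closed subset of $\bG$, and by \eqref{eq:weak} these two subsets cover $\rho(\Gamma')$. Since $\bG$ is irreducible, one of them is $\bG$.
\end{proof}

We will often use the following remark. If $f$ permutes cyclically the summands of $U_1\oplus\dots\oplus U_k$, then its characteristic polynomial is $Q(X^k)$, where $Q$ is that of $f^k$ on $U_1$. Call an invertible map $f$ \emph{balanced} if $f\sim-f$, that is, if its characteristic polynomial is a polynomial in $X^2$. When $D=E$, the remark and Chebotarev's theorem give
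\begin{equation}\label{eq:invisible}
\sigma\text{ is invisible}\iff\rho(s^2)\text{ is balanced for every $s\in\Gamma_K$ lifting }\sigma .
\end{equation}

\subsection{Proof of Proposition \ref{prop:criterion}}
Let $A_c$ be locally quadratic and let $s\in\Gamma_L$. Taking traces in Lemma \ref{lem:coset} gives
\[
\sum_\tau\bigl(\tau(c(s))-\epsilon\bigr)\operatorname{tr}\bigl(y\rho(s)\mid V_\tau\bigr)=0\qquad(y\in\bG).
\]
The $V_\tau$ are irreducible and pairwise nonisomorphic under $\bG$, so $\bG$ spans $\prod_\tau\End(V_\tau)$. Hence $c(s)=\epsilon$, and $A_c$ is $L$-quadratic.

Now let $A_c$ be $L$-quadratic. Geometric endomorphisms do not change from $\overline K$ to $\overline{K_v}$. So $A_c$ is quadratic over $K_v$ if and only if $c$ dies in $H^1(\Gamma_{K_v},E^\times/\{\pm1\})$. The group $H^1(G_v,E^\times/\{\pm1\})$ injects both into this group and into $H^2(G_v,\{\pm1\})$, which proves (1).

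Let $s\in\Gamma_K$ have image $\sigma$ of order $k$. The class $x$ is trivial on $\langle\sigma\rangle$ if and only if $c(s)=\pm\sigma(a)/a$ for some $a\in E^\times$. The norm of $c(s)$ from $E$ to $E^\sigma$ is $c(s^k)=\pm1$. By Hilbert's Theorem 90, $x$ is therefore nontrivial on $\langle\sigma\rangle$ if and only if $k$ is even and $c(s^k)=-1$. This gives the last assertion of the proposition. It also shows that $x$ is nontrivial on $\langle\sigma\rangle$ if and only if $k$ is even and $x$ is nontrivial on $\langle\sigma^{k/2}\rangle$. So (2) follows from (1) and Chebotarev's theorem.

For (3), assume first that \eqref{eq:weak} holds, and let $x$ be nontrivial on $\langle\sigma\rangle$ with $k=2$. For every lift $s$ of $\sigma$ we have $-\rho(s^2)=(c(s)\rho(s))^2\sim\rho(s^2)$, so $\sigma$ is invisible.

Conversely, assume the condition in (3), and let $s$ be arbitrary. If $x$ is trivial on $\langle\sigma\rangle$, then $c(s)\rho(s)=\pm a^{-1}\rho(s)a$. Otherwise $k$ is even, $c(s^k)=-1$, and $\sigma^{k/2}$ is invisible, so $\rho(s^k)$ is balanced. Write the characteristic polynomial of $\rho(s)$ as $Q(X^k)$. That of $\rho(s^k)$ is $Q^k$, so the multiset of roots of $Q$ is stable under negation. Passing from $\rho(s)$ to $c(s)\rho(s)$ negates the roots of $Q$. Hence $c(s)\rho(s)\sim\rho(s)$, and \eqref{eq:weak} holds. \qed

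\section{Counterexamples for abelian and cyclotomic fields}
We now prove Theorems \ref{thm:abelian} and \ref{thm:cyclotomic} and Corollary \ref{cor:3p}. We identify $\{\pm1\}$ with $\F_2$.

\subsection{Preliminaries}
\begin{lemma}\label{lem:type}
A geometrically simple $A/\Q$ with potential complex multiplication by an abelian field $E$ is of type $E$.
\end{lemma}
\begin{proof}
We have $\End^0(A)=E$, and the CM type $\Phi\subseteq\Gal(E/\Q)$ has trivial stabiliser \cite[\S8.2]{Shi98}. Let $s\in\Gamma_\Q$ act on $\End^0(A)$ as $\sigma$. Its semilinear action on the Lie algebra of $A_{\overline\Q}$ shows that $s\Phi\sigma^{-1}=\Phi$. Since $E$ is abelian, $\sigma=s|_E$.
\end{proof}

Let $G$ be a finite abelian group. A class $x\in H^2(G,\F_2)$ defines a central extension of $G$, whose commutator map is an alternating form $\omega_x$ on $G$. For $x=\chi\cup\chi'$ this form is $\chi\wedge\chi'$. Write the $2$-part of $G$ as a product of nontrivial cyclic groups $C_1\times\dots\times C_r$, and let $\chi_i\colon G\to\F_2$ be the nonzero character that factors through $C_i$.

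\begin{lemma}\label{lem:forms}
The classes in $H^2(G,\F_2)$ that are trivial on every subgroup of order $2$ have as a basis the $\chi_i\cup\chi_j$ with $i<j$ and $\max(|C_i|,|C_j|)\geq4$. The map $x\mapsto\omega_x$ sends this group isomorphically onto the group of alternating forms which restrict to zero on $G[2]$.
\end{lemma}
\begin{proof}
By the K\"unneth formula, a basis of $H^2(G,\F_2)$ is given by the $\chi_i\cup\chi_j$ with $i<j$ and the generators $y_i$ of the groups $H^2(C_i,\F_2)$. Let $t_1,\dots,t_r$ be the coordinates on $G[2]=\prod C_i[2]$. The ring $H^*(G[2],\F_2)$ is $\F_2[t_1,\dots,t_r]$. The class $y_i$ restricts to $t_i^2$, because it defines a cyclic extension of $C_i$. The class $\chi_i$ restricts to $t_i$ if $|C_i|=2$, and to $0$ otherwise.

Restricting further to a subgroup of order $2$ amounts to evaluating a quadratic form at a point of $\F_2^r$, and a nonzero quadratic form takes a nonzero value. This proves the first statement. The second follows, since the $\chi_i\wedge\chi_j$ are a basis of the alternating forms and restrict to $G[2]$ by the same rule.
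\end{proof}

\subsection{Proof of Theorem \ref{thm:abelian}}
Here $L=E$. Both $H^2(G,E^\times)$ and $H^2(\Gamma_\Q,\{\pm1\})$ inject into $\Br(\Q)$, compatibly with the maps from $H^2(G,\F_2)$. By \eqref{eq:X} and Proposition \ref{prop:criterion}, $\cS(A)$ is thus the group of classes $x\in H^2(G,\F_2)$ which are trivial on every subgroup of order $2$ and die in $\Br(\Q)$.

Let $x$ be trivial on every subgroup of order $2$, and let $p$ be a prime. By Lemma \ref{lem:forms} applied to $G_p$, the class $x|_{G_p}$ vanishes if and only if $\omega_x|_{G_p}$ does. We claim that, for odd $p$, this happens if and only if $x$ dies in $\Br(\Q_p)$.

One direction is clear. For the other, suppose that $x|_{G_p}\neq0$. The space $H^1(\Gamma_{\Q_p},\F_2)$ has dimension $2$. So Lemma \ref{lem:forms} gives $x|_{G_p}=\chi\cup\chi'$, where $\chi,\chi'$ form a basis of this space and $\chi$ factors through a cyclic group of order $4$. The last property gives $\chi\cup\chi=0$. Since the Hilbert symbol is nondegenerate, $\chi\cup\chi'$ is nonzero in $\Br(\Q_p)$. This proves the claim.

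The decomposition group at infinity has order at most $2$, so $x$ is trivial on it. By reciprocity, $x$ therefore dies in $\Br(\Q)$ if and only if it dies in $\Br(\Q_p)$ for all odd $p$. Together with Lemma \ref{lem:forms}, this gives the description of $\cS(A)$. The assertions on completions follow from Proposition \ref{prop:criterion}(1). \qed

\subsection{Proof of Theorem \ref{thm:cyclotomic}}
Let $\Sigma'=\Sigma\cup\{-1\}$ if $4\mid n$, and $\Sigma'=\Sigma$ otherwise, so that $|\Sigma'|=r$. Decompose $G=(\Z/n\Z)^\times$ by the Chinese remainder theorem. For odd $p\in\Sigma$, let $e_p$ generate the factor at $p$. When $-1$ or $2$ belongs to $\Sigma'$, let $e_{-1}$ or $e_2$ be the element $-1$ or $5$, respectively, of the factor at $2$. Then $G=\prod_{u\in\Sigma'}\langle e_u\rangle$, and the order of $e_u$ is divisible by $4$ exactly when $u$ is a special prime. Let $\chi_u\colon G\to\F_2$ be the dual characters. Thus $\chi_p$ is the Legendre symbol modulo $p$ for odd $p$, while $\chi_{-1}$ and $\chi_2$ cut out $\Q(\sqrt{-1})$ and $\Q(\sqrt2)$.

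Call a two-element subset of $\Sigma'$ \emph{admissible} if it contains a special prime. There are $\binom r2-\binom{r-b}2$ of them. The alternating forms that restrict to zero on $G[2]$ are the
\[
\omega=\sum_{\{u,v\}\text{ admissible}}x_{uv}\,\chi_u\wedge\chi_v,\qquad x_{uv}\in\F_2 .
\]

If $q\nmid n$, then $G_q$ is cyclic and imposes no condition. If $q\mid n$, then $G_q$ is generated by the factor at $q$ and by the element $\varphi_q$ which is $1$ in that factor and $q$ in the others. For every $q\in\Sigma$ we have
\begin{equation}\label{eq:degree}
\omega(e_q,\varphi_q)=\sum_{\{u,q\}\text{ admissible}}x_{uq}\,\chi_u(\varphi_q)=\sum_{p\text{ joined to }q}x_{pq}.
\end{equation}
Indeed, $\left(\frac qp\right)=\left(\frac pq\right)$ for an admissible pair of odd primes. For odd $p$, both $\chi_2(\varphi_p)$ and $\chi_p(\varphi_2)$ are given by $\left(\frac2p\right)$. Finally, $\chi_{-1}(\varphi_q)=0$ if $q$ is special.

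By Theorem \ref{thm:abelian}, $\cS(A)$ is cut out by the vanishing of \eqref{eq:degree} for the odd $q\in\Sigma$. The sum of \eqref{eq:degree} over all $q\in\Sigma$ is zero, so we may as well impose vanishing for all $q\in\Sigma$. These equations are given by the incidence matrix of the graph, which has rank $|\Sigma|-\kappa$ over $\F_2$. The formula follows.

The system has only the zero solution if and only if every admissible pair is an edge and the graph has no cycle. This holds if $b=0$. Suppose that it holds with $b\geq1$. A pair containing $-1$ is never an edge, so $n$ is odd. If $b=1$ the graph is a star, which is case (b). If $b\geq2$, a third vertex would create a triangle, so we are in case (c). Conversely, the condition holds in cases (b) and (c).

It remains to impose $\omega|_{G_2}=0$, which is no condition for odd $n$. Let $4\mid n$. When $8\mid n$, we already know that $\omega(e_2,\varphi_2)=0$ on $\cS(A)$. The remaining conditions are
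\[
\omega(e_{-1},e_2)=x_{-1,2}=0\quad(\text{if }16\mid n),\qquad
\omega(e_{-1},\varphi_2)=\sum_{p\mid n,\ p\equiv5\ (8)}x_{-1,p}=0 .
\]
They involve disjoint sets of variables, none of which occurs on the right of \eqref{eq:degree}. This gives the codimension. \qed

\begin{example}\label{ex:20}
Let $A$ be the Prym variety of the double cover of $y^2=x^5+1$ by $y^4=x^5+1$. Its regular differentials are spanned by the $x^{j-1}dx/y^k$ with $(j,k)=(1,1),(1,3),(2,3),(3,3)$. So $A/\Q$ has potential complex multiplication by $\Q(\zeta_{20})$, and its CM type is a translate of this set of pairs in $(\Z/5\Z)^\times\times(\Z/4\Z)^\times$. An element of the stabiliser must preserve the unique pair with $k=1$, so $A$ is geometrically simple. By Theorem \ref{thm:cyclotomic}, $\cS(A)$ has order $2$, and its nontrivial element is quadratic at every place except $2$.
\end{example}

\subsection{Locally quadratic twists for two prime factors}
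\begin{proposition}\label{prop:twoprimes}
Let $A/\Q$ be geometrically simple, with potential complex multiplication by $E=\Q(\zeta_n)$, where $n$ is odd and has at most two prime factors. Then every locally quadratic twist of $A$ is everywhere locally quadratic.
\end{proposition}
\begin{proof}
Let $A_c$ be locally quadratic. By Proposition \ref{prop:criterion} and Theorem \ref{thm:cyclotomic}, it suffices to show that $x(c)$ is trivial on $\langle\sigma\rangle$ for each $\sigma\in G$ of order $2$. If $\sigma$ is complex conjugation and $s$ lifts it, then $c(s^2)=c(s)\overline{c(s)}$ is positive, hence equal to $1$.

Otherwise $\sigma$ lies in the inertia group at some $p\mid n$, and we choose a lift $s$ in an inertia subgroup of $\Gamma_\Q$ at $p$. Take $\ell\neq p$. The inertia groups of $\Gamma_E$ above $p$ act on $V$ through the roots of unity of $E$ \cite[Theorem 6]{ST68}. So, after replacing $s$ by $s^n$, we have $\rho(s^2)=\pm1$, which is not balanced. Thus $\sigma$ is not invisible, and Proposition \ref{prop:criterion}(3) applies.
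\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3p}]
By Proposition \ref{prop:twoprimes}, the three local notions agree. By Theorem \ref{thm:cyclotomic}, $\cS(A)$ has order $2$ if $p\equiv1\pmod4$ and $\left(\frac3p\right)=1$, and is trivial otherwise. These two conditions say that $p\equiv1\pmod{12}$.
\end{proof}

\section{Dimensions in which reductions and completions agree}
In this section we prove that (1) implies (2) in Theorem \ref{thm:dimensions}. We keep the notation of Section \ref{sec:prelim}, so $D$ need not be commutative. We put $g=\dim A$ and fix a locally quadratic twist $A_c$.

\subsection{Preliminaries}
\subsubsection{The monodromy group}
Let $e=[E:\Q]$ and $d^2=[D:E]$, so that $d^2e$ divides $2g$. Let $\iota\in\Aut(E)$ be the identity if $E$ is totally real, and complex conjugation if $E$ is a CM field. A polarisation of $A$ gives a symplectic form on $V$. Let $\bH$ be the identity component of $\bG\cap\mathrm{Sp}(V)$. Since $\bG$ contains the homotheties \cite{Bog80}, we have $\bG=\mathbb G_m\cdot\bH$. We use the following known facts.
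\begin{enumerate}[(M1)]
\item As a representation of $\bH$, we have $V_\tau\simeq W_\tau^{\oplus d}$. The $W_\tau$ are irreducible and pairwise nonisomorphic, and $W_\tau^\vee\simeq W_{\tau\iota}$. This follows from \cite{Fal83}.
\item The highest weight of each simple factor of $\bH$ on $W_\tau$ is zero or minuscule \cite[Corollary 5.11]{Pin98}. So the weights of $W_\tau$ form one orbit of the Weyl group, and distinct $W_\tau$ have no weight in common.
\item Fix $\overline K\to\Qlb$, and let $r_\tau$ be the multiplicity of $\tau$ in the Lie algebra of $A_{\Qlb}$. Then $\bG$ has a cocharacter with weights $1$ and $0$ on $V_\tau$, of multiplicities $r_\tau$ and $r_{\tau\iota}$. This is a conjugate of the Hodge--Tate cocharacter \cite{Sen73}.
\end{enumerate}
Put $f(\tau)=r_\tau-r_{\tau\iota}$. Squaring the cocharacter in (M3) and dividing by the homotheties, we get a cocharacter of $\bH$ whose pairing with $\det V_\tau$ is $f(\tau)$. Hence every linear relation among the characters $\det V_\tau$ of $\bH$ also holds among the integers $f(\tau)$.

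\subsubsection{Preliminary lemmas}
Let $M$ be the $\Q$-vector space $D$, with $s\in\Gamma_K$ acting by $m\mapsto c(s)s(m)$. This action factors through a finite quotient. Call $s$ \emph{good} if it has an eigenvalue $1$ or $-1$ on $M$. Since $D$ is a division algebra, $A_c$ is quadratic over $K_v$ if and only if $\Gamma_{K_v}$ stabilises a $\Q$-line in $M$. By Chebotarev's theorem, $A_c$ is strongly locally quadratic if and only if every $s$ is good.

Fix $s\in\Gamma_K$. Let $\sigma\in\Aut(E)$ be its image and $k$ the order of $\sigma$.

\begin{lemma}\label{lem:descent}
Let $\epsilon=\pm1$. If $s^k$ has the eigenvalue $\epsilon^k$ on $M$, then $s$ has the eigenvalue $\epsilon$.
\end{lemma}
\begin{proof}
The $\epsilon^k$-eigenspace of $s^k$ is a nonzero $E$-vector space. On it, $\epsilon s$ is $\sigma$-semilinear and $(\epsilon s)^k=1$. By Galois descent, $\epsilon s$ fixes a nonzero vector.
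\end{proof}

Choose a maximal torus $\bT$ of $\bH$ and a Borel subgroup containing it. Let $\lambda_\tau$ be the highest weight of $W_\tau$. By the conjugacy of such pairs, some $h\in\bH\rho(s)$ normalises both groups. Put $h'=c(s)h$. We have $h\lambda_\tau=\lambda_{\tau\sigma^{-1}}$, and $s$ acts on $M$ by $m\mapsto h'mh^{-1}$.

If $\rho(s)^N\in\bG$, then $h^N\in\mathbb G_m\cdot\bT$. So $h$ acts on $\bT$ with finite order dividing $N$. Let $\bS\subseteq\bT$ be the image of the norm map for this action. It is a torus commuting with $h$ and $h'$, and for a character $\lambda$ of $\bT$ we have
\begin{equation}\label{eq:orbit}
\lambda|_\bS=0\iff\text{the sum of the $h$-orbit of $\lambda$ is }0 .
\end{equation}
Write $V(\mu)\subseteq V$ for the weight space of a character $\mu$ of $\bS$.

\begin{lemma}\label{lem:weights}
There is a sign $\epsilon$ such that $h'\sim\epsilon h$ on every $V(\mu)$.
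\end{lemma}
\begin{proof}
With $\epsilon$ as in Lemma \ref{lem:coset}, we have $th'\sim\epsilon th$ for all $t\in\bS$. So, for $j\geq1$,
\[
\sum_\mu\mu(t)^j\Bigl(\operatorname{tr}\bigl(h'^j\mid V(\mu)\bigr)-\operatorname{tr}\bigl((\epsilon h)^j\mid V(\mu)\bigr)\Bigr)=0 .
\]
For fixed $j$ the characters $t\mapsto\mu(t)^j$ are distinct, so all the coefficients vanish.
\end{proof}

\begin{lemma}\label{lem:separation}
Suppose that $\lambda_\tau|_\bS\neq\lambda_{\tau'}|_\bS$ whenever $\tau$ and $\tau'$ lie in different $\langle\sigma\rangle$-orbits. Then $s$ is good. In particular, $s$ is good if $k=1$ or $k=e$.
\end{lemma}
\begin{proof}
Call the pairing of a weight with the sum of the positive coroots its \emph{height}. This sum is fixed by $h$, so it is a cocharacter of $\bS$, and the height of a weight depends only on its restriction to $\bS$. Choose $\tau$ such that $\lambda_\tau$ has maximal height, and put $\mu=\lambda_\tau|_\bS$. A weight of $V$ that restricts to $\mu$ has maximal height, so it is one of the $\lambda_{\tau'}$. By hypothesis, it follows that
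\[
V(\mu)=\bigoplus_{\tau'\in\tau\langle\sigma\rangle}P_{\tau'},
\]
where $P_{\tau'}\subseteq V_{\tau'}$ is the space of highest weight vectors.

Both $h$ and $h'$ permute these $k$ summands cyclically. So Lemma \ref{lem:weights} gives $h'^k\sim\epsilon^kh^k$ on $P_\tau$. Restriction to highest weight vectors identifies $M\otimes\Qlb$ with $\prod_{\tau'}\End(P_{\tau'})$. On the factor $\End(P_\tau)$, the element $s^k$ acts by $m\mapsto h'^kmh^{-k}$, and so has the eigenvalue $\epsilon^k$. Now apply Lemma \ref{lem:descent}.

If $k=1$, the $\lambda_\tau$ are distinct and fixed by $h$, so the hypothesis holds by \eqref{eq:orbit}. If $k=e$, there is only one orbit.
\end{proof}

\subsection{Proof}
Assume that $4\nmid g$ or $g=4$. We suppose that some $s$ is not good, and derive a contradiction.

\subsubsection{Reductions}
By Lemma \ref{lem:separation}, $s^k$ is good. By Lemma \ref{lem:descent}, $k$ must then be even, and $s^k$ does not have the eigenvalue $1$. So $s^{k/2}$ is not good, and we may assume that $k=2$. By Lemma \ref{lem:separation}, the even number $e$ is at least $4$. Since $d^2e\mid2g$, our assumption on $g$ forces $d$ to be odd.

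Let $t\in\Gamma_K$ act trivially on $E$. It is good, so $c(t)t(m)=\epsilon m$ for some $m\in D^\times$ and some sign $\epsilon$. Taking reduced norms gives $\epsilon=\epsilon^d=\Nrd c(t)$. Hence $t$ has exactly one of the eigenvalues $\pm1$, and this eigenvalue is a multiplicative function of $t$. For $t=s^2$ it is $-1$. It follows that no odd power of $s$ is good. Replacing $s$ by such a power, we may assume that $h$ acts on $\bT$ with order a power of $2$.

The element $a=\Nrd c(s)$ satisfies $a\sigma(a)=\Nrd c(s^2)=-1$. So $\sigma$ is not the complex conjugation of a CM field. As $\sigma\neq1$, we have $\sigma\neq\iota$ in all cases. We claim that:
\begin{enumerate}[(i)]
\item each $\dim V(\mu)$ is divisible by $4$;
\item no weight $\lambda$ of $V$ with $\lambda|_\bS=0$ is fixed by $h^2$.
\end{enumerate}

For (i), let $m\in D^\times$ be an eigenvector of $s^2$ with eigenvalue $-1$, so that $h'^2=-mh^2m^{-1}$. Since $m$ commutes with $\bH$, it preserves $V(\mu)$. By Lemma \ref{lem:weights}, $h^2$ is balanced on $V(\mu)$. Moreover, $h$ exchanges $V(\mu)\cap V_\tau$ and $V(\mu)\cap V_{\tau\sigma}$, so each eigenvalue of $h^2$ on $V(\mu)$ has even multiplicity. This proves (i).

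For (ii), suppose that $\lambda$ is a weight of $W_\tau$ with $\lambda|_\bS=0$ and $h^2\lambda=\lambda$. By \eqref{eq:orbit}, $h\lambda=-\lambda$. This is a weight of both $W_{\tau\sigma}$ and $W_{\tau\iota}$, contradicting (M2).

\subsubsection{The case $4\nmid g$}
The spaces $V(\mu)$ and $V(-\mu)$ are dual. So (i) gives $2g\equiv\dim V(0)\pmod8$, and it suffices to show that $8\mid\dim V(0)$.

Suppose that $E$ is a CM field. The $2$-group generated by $h$ and $-1$ acts on the set of weights of $V$ that vanish on $\bS$, and preserves their multiplicities. By (ii), the orbit of such a weight of $W_\tau$ contains at least two weights of each of the four distinct representations $W_\tau$, $W_{\tau\sigma}$, $W_{\tau\iota}$, $W_{\tau\sigma\iota}$. Its size is a power of $2$ and is at least $8$. Hence $8\mid\dim V(0)$.

Suppose that $E$ is totally real. Then $V_\tau$ is symplectic, and so is $W_\tau$, because $d$ is odd. Since $e$ is even and $4\nmid g$, we get $\dim W_\tau\equiv2\pmod4$. By (M2), $W_\tau$ is a tensor product of self-dual minuscule representations of simple factors. Each of these has even dimension, as it has no zero weight. So only one simple factor acts nontrivially on $W_\tau$, and $h^2$ acts on the weights of $W_\tau$ through a diagram automorphism of this factor which fixes $\lambda_\tau$.

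A nontrivial diagram automorphism fixes a minuscule weight in only two cases. One is the standard representation in type $D$ (up to triality), which is orthogonal. The other is the representation $\bigwedge^j$ of $\mathrm{SL}_{2j}$ with $j\geq2$. It is symplectic only for odd $j$, and then its dimension $\binom{2j}j$ is divisible by $4$, because $j$ is not a power of $2$. So neither case occurs, and $h^2$ fixes all weights of $V$. By (ii), $V(0)=0$.

\subsubsection{The case $g=4$}
Now $d=1$ and $e\in\{4,8\}$.

Let $e=8$. Then $A$ has complex multiplication, $f$ takes the values $\pm1$, and the weights of $V$ are the $\lambda_\tau$, which are fixed by $h^2$. By (i) and (ii), $V=V(\mu)\oplus V(-\mu)$ for some $\mu$. By \eqref{eq:orbit}, $\lambda_\tau+\lambda_{\tau\sigma}$ is independent of $\tau$ up to sign, and hence so is $f(\tau)+f(\tau\sigma)$. Therefore the CM type is stable under $\sigma$ or under $\sigma\iota$. Both are nontrivial, which contradicts geometric simplicity.

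Let $e=4$, so that $\dim W_\tau=2$. Let $\tau,\tau'$ represent the two $\langle\sigma\rangle$-orbits. By Lemma \ref{lem:separation} and \eqref{eq:orbit},
\begin{equation}\label{eq:relation}
\lambda_\tau+\lambda_{\tau\sigma}=\lambda_{\tau'}+\lambda_{\tau'\sigma}.
\end{equation}
If $E$ is totally real, then $\bH$ acts on each $W_\tau$ through $\mathrm{SL}_2$. The doubles of the four highest weights are then distinct simple roots, and \eqref{eq:relation} is impossible.

If $E$ is a CM field, take $\tau'=\tau\iota$. On the connected centre of $\bH$, the two sides of \eqref{eq:relation} are opposite, hence zero. So $\det V_\tau\cdot\det V_{\tau\sigma}$ is trivial on $\bH$, and $f(\tau\sigma)=-f(\tau)$. Thus the two signatures of $E$ on the Lie algebra are either both $(1,1)$ or both definite. By \cite[\S4]{Shi63}, $\End^0(A)$ contains a quaternion algebra in the first case, and $A_{\overline K}$ is isogenous to a square in the second. Both contradict $\End^0(A)=E$. \qed

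\section{Locally quadratic twists that are not strongly locally quadratic}
By Proposition \ref{prop:criterion}, we need an invisible element $\sigma$, and an $L$-quadratic twist whose class is nontrivial on $\langle\sigma\rangle$ and trivial on all other subgroups of order $2$. We give two constructions.

\subsection{Every dimension $4m\geq8$}
We prove that (2) implies (1) in Theorem \ref{thm:dimensions}. Let $g=4m$ with $m\geq2$, and let $\ell$ be odd.

\subsubsection{The CM type}
Choose a monic polynomial of degree $m$ over $\Z$ which is irreducible modulo $2$ and has only real roots. For example, if $X^m+Q(X)$ is irreducible modulo $2$ with $\deg Q<m$, take $\prod_{j=1}^m(X-2Nj)+Q(X)$ with $N$ large. It defines a totally real field $R$ in which $2$ is inert. The Galois closure $\widetilde R$ is unramified at $2$, hence linearly disjoint from $\Q(\zeta_{16})$.

So $E=R(\zeta_{16})$ is a CM field of degree $8m$ with a single place above $2$. Let $\gamma\in\Gal(E/R)$ send $\zeta_{16}$ to $\zeta_{16}^3$, and let $\sigma=\gamma^2$. Then $E^\sigma=R(\zeta_8)$, and $\gamma(i)=-i$ for $i=\zeta_8^2$.

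Index the embeddings of $E$ in $\overline\Q$ by pairs $(a,j)\in(\Z/16\Z)^\times\times\{1,\dots,m\}$. Put $I=\{1,3,5,7\}$ and $J=\langle3\rangle=\{1,3,9,11\}$, and consider the CM type
\[
\Phi=\bigl(I\times\{1\}\bigr)\cup\bigl(J\times\{2,\dots,m\}\bigr).
\]
Note that $9I$ is the complement of $I$, while $9J=J$.

To see that $\Phi$ is primitive, suppose that no $\Gamma_\Q$-translate of $\Phi$ separates $(a,j)$ from $(a',j')$. If $j\neq j'$, moving $j$ to $1$ gives $a^{-1}I=a'^{-1}J$. This is absurd, since only one of the two sets is stable under $9$. If $j=j'$, then $a'/a$ stabilises both $I$ and $J$. Every nontrivial subgroup of $J$ contains $9$, so $a=a'$. By \cite[\S8.2]{Shi98}, an abelian variety $A_0/\overline\Q$ with CM type $(E,\Phi)$ is therefore simple, of dimension $4m$.

The number of elements of $\Phi$ in $\{\tau,\tau\sigma\}$ does not change when $\tau$ is replaced by $\tau\gamma$. So the Hodge cocharacter, and with it the Mumford--Tate group of $A_0$, lies in the $\Q$-subgroup of $\operatorname{Res}_{E/\Q}\mathbb G_m$ defined by
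\begin{equation}\label{eq:MT}
\gamma\bigl(y\,\sigma(y)\bigr)=y\,\sigma(y).
\end{equation}
Over a large enough number field $K_0$, the Galois action on $V_\ell(A_0)$ factors through the Mumford--Tate group \cite{Del82}. So $\Gamma_{K_0}$ acts by elements $y\in(E\otimes\Q_\ell)^\times$ satisfying \eqref{eq:MT}.

\subsubsection{Descent}
Fix a place of $\overline\Q$ above $2$, and an element $s$ of its inertia group with $s(\zeta_{16})=\zeta_{16}^9$. It acts trivially on $\widetilde R$, so $s\Phi=\Phi\sigma$. Hence there is a quasi-isogeny $\phi\colon{}^sA_0\to A_0$ with $\phi\circ{}^sa=\sigma(a)\circ\phi$ for all $a\in E$.

By \cite{ST68}, $A_0$ has good reduction $\overline A_0$ at our place. Since $s$ lies in the inertia group, conjugation by $s$ does not change the reductions of abelian varieties, homomorphisms or points. So $\phi$ reduces to an invertible element $u\in\End^0(\overline A_0)$ with $ua=\sigma(a)u$. The field $E$ is its own commutant in $\End^0(\overline A_0)$, so $u^2\in E^\sigma$, and $E\oplus Eu$ is a quaternion algebra over $E^\sigma$.

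For each odd prime $\ell'$, this algebra acts on $V_{\ell'}(\overline A_0)$, which is free of rank $2$ over $E^\sigma\otimes\Q_{\ell'}$. So it splits at all places above $\ell'$. The field $E^\sigma$ is totally imaginary and has only one place above $2$. By reciprocity the algebra is split, that is, $u^2=a\sigma(a)$ for some $a\in E^\times$. Replacing $\phi$ by $\zeta_8a^{-1}\phi$, we may assume that
\[
u^2=i .
\]

Enlarge $K_0$ so that it is Galois over $\Q$, contains $\zeta_{64}$, and is a field of definition of $\phi$ and of the action of $E$. Let $N$ be the order of $s$ on $K_0$, and let $K\subseteq K_0$ be the fixed field of $s$. The action on $\zeta_{64}$ shows that $8\mid N$. The composite $\phi\circ{}^s\phi\circ\dots\circ{}^{s^{N-1}}\phi$ reduces to $u^N=1$, so it is the identity. Thus $\phi$ defines a descent datum for $K_0/K$ in the isogeny category. Such data are effective \cite[Theorem 8.2]{Rib04}, and we obtain $A/K$. On $V_\ell(A)=V_\ell(A_0)$, the element $s$ acts by $P\mapsto\phi(sP)$. Identifying this space with $V_\ell(\overline A_0)$, we get $\rho(s)=u$.

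\subsubsection{The twist}
For $A/K$ we have $G=\langle\sigma\rangle$. A lift of $\sigma$ to $\Gamma_K$ acts as $u^jy$, with $j$ odd and $y$ as in \eqref{eq:MT}. Its square is $\pm i\,y\,\sigma(y)\in E\otimes\Q_\ell$. This element is negated by $\gamma$, so it is balanced. By \eqref{eq:invisible}, $\sigma$ is invisible.

Let $c\colon\Gal(K_0/K)\to\langle i\rangle$ be the homomorphism with $c(s)=i$. It is a cocycle, because $\sigma(i)=i$. It takes the values $\pm1$ on $\Gamma_L$, and $c(s^2)=-1$. By Proposition \ref{prop:criterion}, $A_c$ is locally quadratic but not strongly locally quadratic. This completes the proof of Theorem \ref{thm:dimensions}. \qed

\subsection{An infinite family over $\Q$}
We prove Theorem \ref{thm:overQ}. Put $n=4q$, $\zeta=e^{2\pi i/n}$ and $E=\Q(\zeta)$. Over $U=\mathbb P^1_\Q\setminus\{0,1,\infty\}$, consider the smooth projective curves
\[
C_z\colon\ y^n=x^2(x-1)(x-z)^{2q+1},
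\]
and the primitive parts $A_z$ of their Jacobians. The automorphism $y\mapsto\zeta y$ gives a Galois equivariant embedding $E\to\End^0(A_z)$. The exponents at $x=0,1,z,\infty$ are
\[
(a_1,a_2,a_3,a_4)=(2,\,1,\,2q+1,\,2q-4),
\]
and none of them is divisible by $n$.

Let $\Delta$ be the monodromy group of $H_1(A_z(\C),\Q)$ over $U(\C)$. For $a\in(\Z/n\Z)^\times$, let $H_a\subseteq H_1(A_z(\C),\C)$ be the subspace on which $\zeta$ acts as $\zeta^a$. We use the following standard properties of these hypergeometric local systems; see \cite{DM86}.
\begin{enumerate}[(H1)]
\item $H_a$ is an irreducible representation of $\Delta$ of dimension $2$. In particular, $\dim A_z=2(q-1)$.
\item Up to order, the Hodge numbers of $H_a$ are $h_a$ and $2-h_a$, where $h_a+1$ is the sum of the fractional parts of the four numbers $aa_j/n$. They give the signature of a $\Delta$-invariant Hermitian form on $H_a$.
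\item The loops around $z=0$ and $z=1$ generate $\Delta$. Up to a scalar in $\langle\zeta\rangle$, the first has eigenvalues $1,\zeta^{\pm(2q+3)}$ over $E$, and the second has eigenvalues $1,\zeta^{\pm(2q+2)}$.
\end{enumerate}

\subsubsection{The endomorphism algebra}
We have $h_1=0$. For $a=q-2$, the residues of the $aa_j$ modulo $n$ are $2q-4$, $q-2$, $3q-2$, $2q+8$, so $h_{q-2}=1$. An irreducible finite group preserves no indefinite Hermitian form, so $\Delta$ has infinite image on $H_{q-2}$. The determinants lie in a finite group, so the projective image is infinite too.

This image does not normalise a maximal torus. Indeed, the ratios of eigenvalues in (H3) have orders $4q$ and $q$, so they differ from $-1$. Both generators would then lie in the torus, contradicting (H1). Hence the image is Zariski dense in $\mathrm{PGL}_2$. The $H_a$ are conjugate under $\Aut(\C)$, so each of them is irreducible under every subgroup of finite index of $\Delta$.

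Let $D$ be the geometric endomorphism algebra of the generic fibre. It commutes with a normal subgroup $\Delta'\subseteq\Delta$ of finite index. Suppose that $D\neq E$. The algebra $D\otimes\C$ contains the projectors onto the $H_a$. By Schur's lemma, it then contains a $\Delta'$-isomorphism $H_a\to H_{a'}$ with $a\neq a'$. Applying an automorphism of $\C$, we may assume that $a=1$. As representations of $\Delta$, the spaces $H_1$ and $H_{a'}$ differ by a character. Since $2q+3$ is prime to $n$, comparing ratios of eigenvalues at $z=0$ gives $a'=-1$. But $D\otimes\C$ respects the Hodge decomposition, and $H_1$ and $H_{-1}$ lie in opposite Hodge components, because $h_1=0$. So $D=E$.

Now pull the family back by $z=-qw^2$. For $w\in\Q^\times$ outside a thin set, the $\ell$-adic Galois image of the fibre equals the generic one \cite[\S10.6]{Ser97}. For such $w$ the geometric endomorphism algebras also agree \cite[\S1]{Noo95}. We fix such a $w$. Then $A=A_{-qw^2}$ is of type $E$, and in particular geometrically simple.

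\subsubsection{An invisible element}
Let $\sigma=2q-1\in(\Z/n\Z)^\times$. It is the only element of order $2$ that fixes $i$. It negates $\sqrt q\in E$, because $q\equiv3\pmod4$, and it satisfies $\zeta\sigma(\zeta)=-1$. Put $F=E^\sigma$. The action of $F$ on the family is defined over $U_F$. Let $\chi_\ell$ be the cyclotomic character, and use the Tate module of the family to define
\[
\delta=\chi_\ell^{-2}\cdot{\det}_{F\otimes\Q_\ell}\colon\ \pi_1(U_F)\to(F\otimes\Q_\ell)^\times .
\]
Write $\delta_z$ for its specialisation at $z\in U(\Q)$. A map exchanging two planes has the same determinant as its square on one of them. So, if $s\in\Gamma_F$ lifts $\sigma$, then on the fibre $A_z$ we have
\begin{equation}\label{eq:det}
\det\bigl(\rho(s^2)\mid V_\tau\bigr)=\det\bigl(\rho(s)\mid V_\tau\oplus V_{\tau\sigma}\bigr)=\tau(\delta_z(s))\,\chi_\ell(s)^2 .
\end{equation}

\begin{lemma}\label{lem:delta}
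If $z\in U(\Q)$ and $s\in\Gamma_F$ lifts $\sigma$, then $\delta_z(s)=s(\sqrt{-z})/\sqrt{-z}$.
\end{lemma}
\begin{proof}
On the geometric fundamental group, $\delta$ is the norm from $E$ to $F$ of the determinant over $E$. The norm of $\zeta$ is $-1$. By (H3), $\delta$ is therefore $-1$ on the loop around $0$, and $1$ on the loop around $1$. The quadratic character attached to $\sqrt{-z}$ takes the same values. So the two differ by a character of $\Gamma_F$, and it suffices to prove the lemma for $z=-1$.

A direct computation shows that
\[
\theta(x,y)=\Bigl(-x,\ \frac{y^{2q+1}}{x(x+1)^{q+1}}\Bigr)
\]
is an automorphism of $C_{-1}$ over $\Q$, with $\theta^2(x,y)=(x,-y)$. It conjugates $\zeta$ to $\zeta^{2q+1}$, so it acts on $A_{-1}$, where $\theta^2=-1$. Since $(2q+1)(2q-1)\equiv-1\pmod n$, the map $\theta\rho(s)$ exchanges $V_\tau$ and $V_{\tau\iota}$, where $\iota$ is complex conjugation. It is a similitude of multiplier $\chi_\ell(s)$ of the four-dimensional symplectic space $V_\tau\oplus V_{\tau\iota}$. So its determinant on this space is $\chi_\ell(s)^2$. Its square is $-\rho(s^2)$, whence $\det(\rho(s^2)\mid V_\tau)=\chi_\ell(s)^2$ for all $\tau$. By \eqref{eq:det}, $\delta_{-1}(s)=1$.
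\end{proof}

Return to $z=-qw^2$, and let $s$ be any lift of $\sigma$. By Lemma \ref{lem:delta}, $\delta_z(s)=s(\sqrt q)/\sqrt q=-1$. Put $\nu=\chi_\ell(s^2)$. By \eqref{eq:det}, the eigenvalues of $\rho(s^2)$ on $V_\tau$ have the form $\alpha$ and $-\nu/\alpha$. By duality, those on $V_{\tau\iota}$ are $\nu/\alpha$ and $-\alpha$. So $\rho(s^2)$ is balanced, and $\sigma$ is invisible.

\subsubsection{The twist}
The map $y\mapsto q^{1/4}y$ identifies the two curves of Theorem \ref{thm:overQ} over $\overline\Q$. Hence $B=A_c$, where $c(s)=s(q^{1/4})/q^{1/4}\in\langle i\rangle$. This twist is $L$-quadratic, because $\sqrt q\in L=E$. If $s(i)=-i$, then $c(s^2)=c(s)\overline{c(s)}=1$. If $s$ lifts $\sigma$, then $c(s^2)=c(s)^2=s(\sqrt q)/\sqrt q=-1$. So $\langle\sigma\rangle$ is the only subgroup of order $2$ on which $x(c)$ is nontrivial. By Proposition \ref{prop:criterion}(3), $B$ is a locally quadratic twist of $A$.

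Finally, let $p\equiv1\pmod4$ with $\left(\frac pq\right)=-1$. The group $G_p=\langle p\rangle$ has even order and fixes $i$, so it contains $\sigma$. By Proposition \ref{prop:criterion}(1), $A$ and $B$ are not quadratic twists over $\Q_p$. \qed

\begin{thebibliography}{GGL24}
\bibitem[ACF25]{ACF25} E. Ambrosi, N. Coppola and F. Fit\'e, \emph{Geometrically simple counterexamples to a local-global principle for quadratic twists}, Math. Z. 311 (2025), Paper No. 64. Numbering as in arXiv:2501.04803.
\bibitem[Bog80]{Bog80} F. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques}, C. R. Acad. Sci. Paris 290 (1980), 701--703.
\bibitem[CLL26]{CLL26} N. Coppola, L. La Porta and M. Longo, \emph{On the local-global principle for twists of abelian varieties and Galois representations}, arXiv:2602.17299.
\bibitem[Del82]{Del82} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, Springer, 1982, 9--100.
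\bibitem[DM86]{DM86} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.
\bibitem[Fal83]{Fal83} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.
\bibitem[Fit24]{Fit24} F. Fit\'e, \emph{On a local-global principle for quadratic twists of abelian varieties}, Math. Ann. 388 (2024), 769--794.
\bibitem[GGL24]{GGL24} A. Gallese, H. Goodson and D. Lombardo, \emph{Monodromy groups and exceptional Hodge classes}, preprint, 2024.
\bibitem[Mau26]{Mau26} L. Mauri, \emph{Automorphism groups of curves with simple Jacobians}, arXiv:2607.20397.
\bibitem[Noo95]{Noo95} R. Noot, \emph{Abelian varieties---Galois representation and properties of ordinary reduction}, Compositio Math. 97 (1995), 161--171.
\bibitem[Pin98]{Pin98} R. Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. 495 (1998), 187--237.
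\bibitem[Raj98]{Raj98} C. S. Rajan, \emph{On strong multiplicity one for $\ell$-adic representations}, Internat. Math. Res. Notices (1998), 161--172.
\bibitem[Raz77]{Raz77} M. Razar, \emph{Central and genus class fields and the Hasse norm theorem}, Compositio Math. 35 (1977), 281--298.
\bibitem[Rib04]{Rib04} K. Ribet, \emph{Abelian varieties over $\Q$ and modular forms}, in Modular curves and abelian varieties, Progr. Math. 224, Birkh\"auser, 2004, 241--261.
\bibitem[Sen73]{Sen73} S. Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. 97 (1973), 160--170.
\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.
\bibitem[ST68]{ST68} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.
\bibitem[Shi63]{Shi63} G. Shimura, \emph{On analytic families of polarized abelian varieties and automorphic functions}, Ann. of Math. 78 (1963), 149--192.
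\bibitem[Shi98]{Shi98} G. Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton University Press, 1998.
\end{thebibliography}
\end{document}
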